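\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\uh}{\mathord{\cong_{\mathrm{u}}}}
\newcommand{\cc}{\mathfrak{c}}

\title{The Isometry Problem for Ultrahomogeneous Polish Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric space is \emph{ultrahomogeneous} if each isometry between finite subsets extends to a surjective isometry of the space. Clemens showed that the locally compact ultrahomogeneous Polish metric spaces are classified by countable sets of reals, and left open the complexity of the general case. We show that isometry of ultrahomogeneous Polish metric spaces is not Borel, and is incomparable with isomorphism of countable graphs under Borel reducibility. We also determine exactly which Borel ideals give equivalence relations that reduce to it, and for which closed subgroups of $S_\infty$ the jumps of all orbit equivalence relations reduce to it. The main tool is a Kat\v{e}tov construction for spaces whose distances are sequences of integers.
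\end{abstract}

\noindent\textbf{Keywords:} Ultrahomogeneity, Kat\v{e}tov functions, Borel reducibility, turbulence, pinned names

\section{Introduction}

Gao and Kechris \cite{GK}, and independently Clemens \cite{Cl12}, proved that classifying Polish metric spaces up to isometry is exactly as hard as classifying the orbits of a universal Polish group action. It is natural to ask how much easier the problem becomes when the spaces are very symmetric. Homogeneity does not help, since separable Banach spaces already have the full complexity \cite{Mel07}.

Ultrahomogeneity is a much stronger restriction. An ultrahomogeneous Polish metric space, such as the Urysohn space or $\ell_2$, is determined by the finite metric spaces it contains. Clemens \cite{Cl09} proved that for discrete or locally compact ultrahomogeneous spaces, isometry is Borel bireducible with equality of countable sets of reals, written $=^+$. The general case was left open. As far as we know, the best bounds have remained $=^+$ from below and the universal orbit equivalence relation from above. This leaves three basic questions. Is the relation Borel? Can the spaces be classified by countable structures? Are they as hard to classify as countable structures?

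Here we answer all three questions negatively (Theorem~\ref{thm:main}). Write $\uh$ for isometry of ultrahomogeneous Polish metric spaces. The answers follow from two characterizations.
\begin{quotation}
\noindent(a) A closed subgroup $G$ of $S_\infty$ has a complete left-invariant metric if and only if the Friedman--Stanley jump of every orbit equivalence relation of $G$ reduces to $\uh$.\\
(b) A Borel ideal $J$ is a P-ideal if and only if equality modulo $J$ reduces to $\uh$.
\end{quotation}
These results place $\uh$ relative to the usual benchmarks of the theory. We do not identify it with any previously studied equivalence relation.

Our approach comes from the construction of the Urysohn diversity by Bryant, Nies and Tupper \cite{BNT}. They showed that Kat\v{e}tov's construction of the Urysohn space \cite{Kat} survives when real distances are replaced by richer data. One describes the one-point extensions, amalgamates over finite sets, iterates, and completes. One then shows that the approximate extension property of the completion implies the exact one. We follow this plan for spaces in which nearby points have a sequence of integers as their distance, and distant points have a colour. The colours will range over the orbits of a group action, and no unwanted colours appear in the completion. Finally we compress the data on each pair of points into one real number without losing information. The result is an ordinary metric space which is ultrahomogeneous, and whose set of distances records the orbits.

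Two other sources should be mentioned. For (b) we use the fact that a group of exponent two with an injective norm is ultrahomogeneous, which appears in work of Bargetz, Barto\v{s}, Kubi\'s and Luggin \cite{BBKL}. For the upper bound we count pinned names, in the manner of Larson and Zapletal \cite{LZ}. The Cauchy argument used there is adapted from Hjorth's work on groups with a complete left-invariant metric \cite{Hj99}; see also \cite{Kan}.

\section{Background and Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\cc=2^{\aleph_0}$. A Polish metric space is coded by a pseudometric on $\N$, of which it is the completion. For an equivalence relation $E$ on a standard Borel space, $E\le\uh$ means that there is a Borel map sending each $x$ to a code for an ultrahomogeneous space $X_x$, such that $xEy$ if and only if $X_x$ and $X_y$ are isometric. Our general reference is \cite{Gao09}.

The \emph{jump} $E^+$ \cite{FS} relates two sequences when they meet the same $E$-classes. The first two jumps of equality on $\R$ are $=^+$ and $=^{++}$, and both reduce to isomorphism of countable graphs. A Polish group is \emph{CLI} if it has a compatible complete left-invariant metric. In that case every compatible left- or right-invariant metric is complete. Ideals on $\N$ are assumed to contain the finite sets, and are viewed as subgroups of $2^\N$. For a subgroup $J$ of $2^\N$, the coset relation is denoted by $E_J$. The subgroup is \emph{Polishable} if it has a Polish group topology making its inclusion continuous.

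We use the following published results.
\begin{enumerate}
\item[(F1)] If $G$ is a closed subgroup of $S_\infty$, then every standard Borel $G$-space has an equivariant Borel embedding into the space of structures on $\N$ in a countable relational language \cite[Section 2.7]{BK}.
\item[(F2)] The automorphism group of a countable structure is CLI if and only if the Scott sentence of the structure has no uncountable model \cite{Gao98}.
\item[(F3)] The group $\Z^\N$ has a Borel action whose orbit equivalence relation is not Borel \cite{Sol95}.
\item[(F4)] The coset relations of $c_0$ and $\ell_p$, $1\le p<\infty$, in $\R^\N$ do not reduce to isomorphism of countable structures \cite{Hj00}.
\item[(F5)] A Borel P-ideal is Polishable. If a Borel ideal $J$ is not a P-ideal, then $E_J$ does not reduce to the orbit equivalence relation of any Borel action of a Polish group \cite{Sol99,KL}.
\end{enumerate}

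We now describe the values that our distances will take. Let $\Gamma$ be the group of integer sequences $k$ with $2^{-n}k_n\to0$. It is complete and separable in the norm
\[
\|k\|=\max_n2^{-n}|k_n|,
\]
and every value of this norm is a dyadic rational. Inequalities, minima and absolute values of sequences are taken coordinatewise. Let
\[
W=\{u\in\Gamma: u\ge0,\text{ and for all $n$, } u_n>0\text{ implies }u_{n+1}>0\}.
\]
This is a closed subset of $\Gamma$, and it is closed under sums and finite minima. For $k\in\Gamma$ let $[k]$ be the least element of $W$ above $|k|$. Thus $[k]_n=0$ if $k_1=\cdots=k_n=0$, and $[k]_n=\max(|k_n|,1)$ otherwise. Note that $\|[k]\|=\|k\|$.

\begin{lem}\label{lem:beta}
There are numbers $0<\beta_n\le8^{-n}$ such that $\sum_nk_n\beta_n$ is not a dyadic rational for any nonzero $k\in\Gamma$.
\end{lem}
\begin{proof}
Given $\beta_1,\ldots,\beta_n$, where $n\ge0$, let $m_n$ be the least positive value of $|r-\sum_{i\le n}k_i\beta_i|$ with $r\in2^{-n}\Z$ and with integers $|k_i|\le2^n$. Choose $0<\beta_{n+1}\le8^{-n-1}m_n$ so that $1,\beta_1,\ldots,\beta_{n+1}$ are linearly independent over $\mathbb{Q}$. We have $1=m_0\ge m_1\ge\cdots$.

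Suppose that $k\in\Gamma$ and that $r=\sum_ik_i\beta_i$ is dyadic. For all large $n$ we have $r\in2^{-n}\Z$, $|k_i|\le2^n$ for $i\le n$, and $|k_i|\le2^i$ for $i>n$. Then
\[
\Bigl|r-\sum_{i\le n}k_i\beta_i\Bigr|\le\sum_{i>n}4^{-i}m_n<m_n .
\]
So the left side is zero, and independence gives $k_1=\cdots=k_n=0$.
\end{proof}

Fix such numbers, and put
\[
\varphi(u)=\|u\|+\sum_n\beta_nu_n\quad(u\in W),\qquad\qquad\theta(t)=\frac{t}{1+t}\quad(t\ge0).
\]
Both functions are monotone, subadditive and injective; for $\varphi$, injectivity is Lemma~\ref{lem:beta}. We also have $\|u\|\le\varphi(u)\le2\|u\|$ and $\frac12\min(1,t)\le\theta(t)<1$.

\section{Kat\v{e}tov functions for coloured spaces}

A \emph{$W$-metric} on a set $S$ is a symmetric function $\delta\colon S\times S\to W$ which vanishes exactly on the diagonal and satisfies the triangle inequality. Completeness and separability refer to the metric $\|\delta\|$. A product of two such spaces carries the sum of the $W$-metrics. An \emph{extended} $W$-metric space is a disjoint union of nonempty $W$-metric spaces, called its \emph{sheets}, with $\delta=\infty$ between different sheets. A map $g$ is \emph{nonexpansive} if $\delta(g(a),g(b))\le\delta(a,b)$ for all $a,b$.

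\begin{defn}
A \emph{palette} is a nonempty, complete, separable extended $W$-metric space $Y$ such that, for every finite $W$-metric space $B$ and every $A\subseteq B$, each nonexpansive map $A\to Y$ has a nonexpansive extension to $B$.
\end{defn}

Fix a palette $Y$.

\begin{defn}
A \emph{$Y$-space} is an extended $W$-metric space $X$ together with a colour $c(a,b)=c(b,a)\in Y$ for each pair of points in different sheets, such that $c$ is nonexpansive on $S\times T$ for any two distinct sheets $S$ and $T$.
\end{defn}

A point $z$ of a $Y$-space defines a function $f_z$ with values in the disjoint union $W\sqcup Y$. We put $f_z(a)=\delta(z,a)$ if $a$ is in the sheet of $z$, and $f_z(a)=c(z,a)$ otherwise. A function on $X$ is \emph{admissible} if it is the restriction of $f_z$ for some point $z$ of a $Y$-space containing $X$. We then say that $z$ \emph{realizes} it. Let $E(X)$ be the set of admissible functions, and write $S_f=\{a:f(a)\in W\}$.

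\begin{lem}\label{lem:admissible}
A function $f\colon X\to W\sqcup Y$ is admissible if and only if:\\
(i) $S_f$ is empty or is a sheet of $X$;\\
(ii) $|f(a)-f(a')|\le\delta(a,a')\le f(a)+f(a')$ for $a,a'\in S_f$;\\
(iii) $\delta(f(b),c(a,b))\le f(a)$ for $a\in S_f$ and $b\notin S_f$;\\
(iv) $\delta(f(b),f(b'))\le\delta(b,b')$ for $b,b'\notin S_f$.
\end{lem}
\begin{proof}
A map on a product is nonexpansive exactly when it is nonexpansive in each variable. So (i)--(iv) are just the axioms of a $Y$-space which involve the point $z$, apart from the requirement that distinct points have nonzero distance. This proves necessity, and it proves sufficiency when $f$ does not take the value $0\in W$. If $f(a)=0$, then (i)--(iii) give $f=f_a$.
\end{proof}

We give $W\sqcup Y$ the distance $\|u-v\|$ on $W$, the distance $\|\delta\|$ on $Y$, and infinite distance between the two parts. For finite $A$ we give $E(A)$ the resulting maximum distance $d_\infty$. It is separable, being a subspace of $(W\sqcup Y)^A$. Every admissible function is $1$-Lipschitz, and $d_\infty(f_z,f_{z'})\le\|\delta(z,z')\|$.

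The next lemma provides one-point amalgamation.

\begin{lem}\label{lem:amalgam}
If $B$ is a finite $Y$-space and $A\subseteq B$, then every $f\in E(A)$ extends to a member of $E(B)$.
\end{lem}
\begin{proof}
If $S_f$ is empty, extend $f$ on each sheet of $B$ using the definition of a palette. If $f(a)=0$ for some $a\in A$, use $f_a$. Otherwise let $S$ be the sheet of $B$ containing $S_f$, and put
\[
f(b)=\min_{a\in S_f}\bigl(f(a)+\delta(a,b)\bigr),\qquad b\in S.
\]
In each coordinate this is Kat\v{e}tov's extension for a pseudometric. It therefore agrees with $f$ on $S_f$ and satisfies (ii) on $S$. It is nonzero, since nonzero elements of $W$ are eventually positive. So $\delta(z,b)=f(b)$ defines a $W$-metric on $S\cup\{z\}$.

Let $T$ be another sheet of $B$. Define a partial map $g$ on $(S\cup\{z\})\times T$ by $g=c$ on $S\times T$ and $g(z,t)=f(t)$ for $t\in T\cap A$. It is nonexpansive on each of these two pieces. For $t\in T\cap A$, $(b,t')\in S\times T$ and $a\in S_f$, we have
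\[
\delta(f(t),c(b,t'))\le\delta(f(t),c(a,t))+\delta(c(a,t),c(b,t'))\le f(a)+\delta(a,b)+\delta(t,t').
\]
Taking the minimum over $a$ shows that $g$ is nonexpansive. Extend $g$ to the whole product, and put $f(t)=g(z,t)$ for $t\in T$. Doing this for each $T$ gives a function satisfying (i)--(iv).
\end{proof}

\section{Extensions and the space $\UU_Y$}

\begin{defn}
A $Y$-space $X$ has the \emph{extension property} if every admissible function on a finite subset of $X$ is realized in $X$. It has the \emph{approximate extension property} if, for each finite $A\subseteq X$, the functions realized in $X$ are dense in $E(A)$.
\end{defn}

\begin{lem}\label{lem:approx}
There is a complete separable $Y$-space with the approximate extension property.
\end{lem}
\begin{proof}
We build finite $Y$-spaces $X_1\subseteq X_2\subseteq\cdots$, starting from a point. Once $X_n$ is defined, choose a countable dense subset of $E(X_n)$, and assign each of its members to its own stage $m\ge n$. At that stage extend the function to $X_m$ by Lemma~\ref{lem:amalgam}, and realize it in $X_{m+1}$. Let $X_\omega$ be the union of the $X_n$.

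Let $X$ be obtained by completing each sheet of $X_\omega$. The maps $\delta$ and $c$ are $1$-Lipschitz in each variable, and $W$ and $Y$ are complete. So both maps extend by continuity, and $X$ is a $Y$-space.

Let $A\subseteq X$ be finite, $f\in E(A)$ and $\epsilon>0$. Choose $n$ so that each point of $A$ is within $\epsilon$ of $X_n$. Extend $f$ to $A\cup X_n$ by Lemma~\ref{lem:amalgam}. There is $z\in X_\omega$ with $f_z$ within $\epsilon$ of $f$ on $X_n$. Both functions are $1$-Lipschitz, so they are within $3\epsilon$ on $A$.
\end{proof}

\begin{lem}\label{lem:exact}
In a complete $Y$-space, the approximate extension property implies the extension property.
\end{lem}
\begin{proof}
The plan is that of the metric case \cite{Mel08} and the diversity case \cite{BNT}. Let $A$ be finite and nonempty, and let $f\in E(A)$. Suppose that $f_z$ is within $\epsilon$ of $f$ on $A$. In particular, $S_f$ is the part of $A$ in the sheet of $z$. Let $k\in\Gamma$ be the coordinatewise maximum of the sequences
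\[
|f(a')-\delta(z,a')|\quad(a'\in S_f),\qquad\qquad\delta(f(b),c(z,b))\quad(b\in A\setminus S_f),
\]
and let $u=[k]$. Then $\|u\|\le\epsilon$.

Fix $a\in S_f$. By (ii) and the triangle inequality, each sequence of the first kind is at most $f(a)+\delta(z,a)$. The same holds for the second kind, because
\[
\delta(f(b),c(z,b))\le\delta(f(b),c(a,b))+\delta(c(a,b),c(z,b))\le f(a)+\delta(z,a).
\]
Since $f(a)+\delta(z,a)$ belongs to $W$, we obtain
\[
|f(a)-\delta(z,a)|\le u\le f(a)+\delta(z,a).
\]
We also have $\delta(f(b),c(z,b))\le u$ for $b\in A\setminus S_f$. By Lemma~\ref{lem:admissible}, setting $f(z)=u$ gives an admissible function on $A\cup\{z\}$. (If $z\in A$, the last display with $a=z$ shows that $u$ is the old value.)

Choose $z'$ realizing this function to within $\epsilon/2$. Then $f_{z'}$ is within $\epsilon/2$ of $f$ on $A$, and $\|\delta(z,z')\|\le3\epsilon/2$. Repeating the step gives a Cauchy sequence, whose limit realizes $f$ on $A$.
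\end{proof}

For each palette $Y$ we now fix a complete separable $Y$-space $\UU_Y$ with the extension property.

\section{Construction of ultrahomogeneous metric spaces}

To obtain a metric space we replace colours by real numbers. Different colours may receive the same number, provided that they can be used interchangeably. This freedom is what allows us to encode relations that are not Borel.

\begin{defn}\label{def:label}
A \emph{labelling} of $Y$ is a $1$-Lipschitz map $\pi\colon Y\to[0,1]$ with the following lifting property. Let $B$ be a finite $W$-metric space and $A\subseteq B$. If $g\colon A\to Y$ and $h\colon B\to Y$ are nonexpansive and $\pi g=\pi h$ on $A$, then $g$ has a nonexpansive extension with $\pi g=\pi h$ on $B$.
\end{defn}

Given a labelling $\pi$, define
\[
d_\pi(a,b)=\begin{cases}\theta(\varphi(\delta(a,b)))&\text{if $a$ and $b$ are in the same sheet},\\[2pt]
1+\frac12\pi(c(a,b))&\text{otherwise.}\end{cases}
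\]

\begin{lem}\label{lem:metric}
$(\UU_Y,d_\pi)$ is a Polish metric space. Its distances which are at least $1$ form the set $1+\frac12\pi(Y)$.
\end{lem}
\begin{proof}
Within a sheet, the triangle inequality holds because $\theta\circ\varphi$ is monotone and subadditive. For points in three different sheets, all distances lie in $[1,3/2]$. If $a$ and $a'$ share a sheet which does not contain $b$, then
\begin{equation}\label{eq:triangle}
|d_\pi(a,b)-d_\pi(a',b)|\le\tfrac12\min(1,\|\delta(a,a')\|)\le d_\pi(a,a')<1,
\end{equation}
which gives the remaining cases. The metric $d_\pi$ is uniformly equivalent to $\|\delta\|$, so it is complete and separable. By the extension property over a single point, every element of $Y$ occurs as a colour.
\end{proof}

Call labellings $\pi$ and $\pi'$ \emph{equivalent} if for each sheet $Q$ of $Y$ there is a nonexpansive $j\colon Q\to Y$ with $\pi'j=\pi$ on $Q$, and likewise with $\pi$ and $\pi'$ exchanged.

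\begin{thm}\label{thm:uh}
If $\pi$ and $\pi'$ are equivalent, then every isometry from a finite subset of $(\UU_Y,d_\pi)$ into $(\UU_Y,d_{\pi'})$ extends to a surjective isometry. In particular, the two spaces are isometric and ultrahomogeneous.
\end{thm}
\begin{proof}
Let $\sigma\colon A\to A'$ be an isometry between finite subsets. Two points share a sheet exactly when their distance is less than $1$, and $\theta\circ\varphi$ is injective. So $\sigma$ preserves $\delta$, and $\pi'(c(\sigma a,\sigma b))=\pi(c(a,b))$ for points in different sheets.

Let $z\notin A$, and let $S$ be the part of $A$ in the sheet of $z$, possibly empty. Let $T$ be any other sheet of $A$. The colouring maps $(S\cup\{z\})\times T$ into one sheet of $Y$. Composing it with the corresponding map $j$ gives a nonexpansive $h$ with $\pi'h=\pi c$. The map $g(a,t)=c(\sigma a,\sigma t)$ is nonexpansive on $S\times T$ and satisfies $\pi'g=\pi'h$ there. Extend it to $(S\cup\{z\})\times T$ by the lifting property of $\pi'$.

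Now define $f$ on $A'$ by $f(\sigma a)=\delta(z,a)$ for $a\in S$, and $f(\sigma t)=g(z,t)$ for $t$ in each of the sheets $T$. It is admissible by Lemma~\ref{lem:admissible}, so some $z'\in\UU_Y$ realizes it. Sending $z$ to $z'$ extends $\sigma$ isometrically.

The same step applies to $\sigma^{-1}$. Going back and forth along countable dense sets gives an isometry between dense subsets, and this extends to the completions. For the last statement take $A=\emptyset$, and then $\pi'=\pi$.
\end{proof}

We next obtain palettes from groups. There are two kinds.
\begin{enumerate}
\item[(I)] $G$ is a closed CLI subgroup of $S_\infty$, with any Borel action on a standard Borel space $Z$. Let $G_n$ be the pointwise stabilizer of $1,\ldots,n$. Put $\delta(g,h)_n=0$ if $gh^{-1}\in G_n$, and $\delta(g,h)_n=1$ otherwise.
\item[(II)] $G=\Gamma$, acting on $Z=\Z^\N$ by translation. Let $G_n$ consist of the sequences whose first $n$ terms vanish. Put $\delta(g,h)=[g-h]$.
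\end{enumerate}
In both cases $\delta$ is a right-invariant $W$-metric, and it is complete and separable. Completeness in (I) is where the CLI hypothesis is used.

In both cases there are also Borel sets $C_1,C_2,\ldots$ which separate the points of $Z$, with $C_n$ invariant under $G_n$. In (I) use (F1) and the sets defined by atomic formulas with parameters. In (II) use the sets $\{z:z_i=m\}$. Each of these sets is invariant under some $G_n$, so it suffices to pad the list with empty sets. Then $\kappa=\sum_n3^{-n}1_{C_n}$ is a Borel injection of $Z$ into $[0,1]$.

\begin{lem}\label{lem:groups}
In cases (I) and (II), the space $Y=G\times\N$, with sheets $G\times\{i\}$, is a palette. For every $x\in Z^\N$, the map $\pi_x(g,i)=\kappa(g\cdot x_i)$ is a labelling.
\end{lem}
\begin{proof}
Suppose that the first nonzero term of $\delta(g,h)$ is the $n$th. Then $g\cdot x_i$ and $h\cdot x_i$ lie in the same sets $C_m$ for $m<n$. Hence
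\[
|\pi_x(g,i)-\pi_x(h,i)|\le\sum_{m\ge n}3^{-m}\le2^{-n}\le\|\delta(g,h)\|,
\]
and $\pi_x$ is $1$-Lipschitz.

It remains to check the two conditions on a finite $W$-metric space $B$ and a subset $A$. Both are trivial if $A$ is empty. Otherwise each of the maps $g$ and $h$ takes values in a single sheet, say the $i$th and the $l$th, and we regard them as maps into $G$. The equation $\pi_xg=\pi_xh$ at a point $a$ then says that $g(a)\cdot x_i=h(a)\cdot x_l$.

In case (I) we add one point $b$ at a time. Choose $a\in A$ for which $\delta(b,a)$ has the longest initial run of zeros. Put $g(b)=g(a)$ for the palette condition, and
\[
g(b)=h(b)h(a)^{-1}g(a)
\]
for the lifting property. The second choice gives $g(b)\cdot x_i=h(b)\cdot x_l$. With either choice, $\delta(g(b),g(a))\le\delta(b,a)$. If $a'\in A$ and $\delta(b,a')_n=0$, then $\delta(b,a)_n=0$ and hence $\delta(a,a')_n=0$. So $\delta(g(b),g(a'))_n=0$. As distances in $G$ have terms $0$ or $1$, the extension is nonexpansive.

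In case (II), put $g(b)=\min_{a\in A}(g(a)+\delta(a,b))$. This extends $g$, takes values in $\Gamma$, and satisfies $|g(b)-g(b')|\le\delta(b,b')$. Therefore $[g(b)-g(b')]\le\delta(b,b')$, and $Y$ is a palette. For the lifting property, $g-h$ has the constant value $x_l-x_i$ on $A$, so we may extend $g$ by $h+x_l-x_i$.
\end{proof}

\begin{thm}\label{thm:jump}
If $E$ is the orbit equivalence relation of an action of kind (I) or (II), then $E^+\le\uh$.
\end{thm}
\begin{proof}
Send $x\in Z^\N$ to $(\UU_Y,d_{\pi_x})$. The $Y$-space $\UU_Y$ does not depend on $x$. So a fixed dense sequence in it gives codes which depend on $x$ in a Borel way.

Suppose $xE^+y$. For each $i$ there are $l$ and $\gamma\in G$ with $x_i=\gamma\cdot y_l$. The map $j(g,i)=(g\gamma,l)$ preserves $\delta$ and satisfies $\pi_yj=\pi_x$. By symmetry the labellings are equivalent, so the spaces are isometric by Theorem~\ref{thm:uh}. Conversely, if the spaces are isometric then $\pi_x(Y)=\pi_y(Y)$ by Lemma~\ref{lem:metric}. Since $\kappa$ is injective, $\bigcup_iG\cdot x_i=\bigcup_iG\cdot y_i$, which says that $xE^+y$.
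\end{proof}

For subgroups of $2^\N$ two sheets are enough, and we can write down the space explicitly. The given group need not have a norm with countably many values, so we first cover it by a group that does.

\begin{thm}\label{thm:boolean}
If $J$ is a Polishable subgroup of $2^\N$, then $E_J\le\uh$.
\end{thm}
\begin{proof}
Let $|g|$ be the distance from $g$ to $0$ in a complete invariant metric for the Polish topology of $J$. Let $U_1=J$. For $k\ge2$ let $U_k$ be the open set of those $g\in J$ with $|g|<4^{-k}$ whose first $k-1$ coordinates vanish. Choose a dense sequence $(g_{k,i})_i$ in each $U_k$.

Let $H$ consist of the sets $a\subseteq\N\times\N$ whose rows $a_k=\{i:(k,i)\in a\}$ are finite and satisfy $2^{-k}|a_k|\to0$. It is a group under symmetric difference, and it is complete and separable in the norm $\|a\|=\max_k2^{-k}|a_k|$. The series
\[
p(a)=\sum_k\sum_{i\in a_k}g_{k,i}
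\]
converges absolutely and defines a homomorphism $p\colon H\to J$. This map is onto. Indeed, given $r_1\in J$, choose $i_k$ recursively so that $r_{k+1}=r_k+g_{k,i_k}\in U_{k+1}$. Then $p$ sends $\{(k,i_k):k\in\N\}$ to $r_1$.

Fix a bijection $e\colon\N\times\N\to\N$, and put $\nu(a)=\|a\|+\sum_{m\in a}\beta_{e(m)}$. This function is subadditive, and it tends to zero exactly when $\|a\|$ does. It is injective by Lemma~\ref{lem:beta}. Let $\kappa(x)=\sum_n3^{-n}x_n$ for $x\in2^\N$. On $X=H\times\Z/2\Z$ define
\[
d_x\bigl((a,s),(b,t)\bigr)=\begin{cases}\theta(\nu(a+b))&\text{if }s=t,\\[2pt]
1+\frac12\kappa(x+p(a+b))&\text{if }s\ne t.\end{cases}
\]
If the first nonempty row of $a+a'$ is the $k$th, then adding $p(a+a')$ changes $\kappa$ by at most $\sum_{n\ge k}3^{-n}\le\|a+a'\|$. As in \eqref{eq:triangle}, it follows that $d_x$ is a metric. It is complete, separable and translation invariant, and it depends continuously on $x$.

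For $w\in H$ let $T_w$ be the map which fixes $H\times\{0\}$ and translates $H\times\{1\}$ by $w$. It is an isometry from $d_x$ to $d_{x+p(w)}$. So equivalent points give isometric spaces. Conversely, the distances of $d_x$ which are at least $1$ determine the coset $x+J$.

Finally, let $\sigma$ be an isometry between nonempty finite subsets of $(X,d_x)$. After composing with translations we may assume that $\sigma$ fixes $(0,0)$. Since $\nu$ is injective, $\sigma$ fixes every point of its domain in $H\times\{0\}$. For the same reason it acts on the rest of its domain as translation by a single $w$, where we take $w=0$ if the rest is empty. Comparing distances to $(0,0)$ gives $p(w)=0$. So $T_w$ is an isometry of $(X,d_x)$ extending $\sigma$.
\end{proof}

\section{The relationship between $\uh$ and countable structures}

We now turn to the limits on what can be encoded. For an ultrahomogeneous Polish metric space $X$, let $S_n\subseteq\R^{n\times n}$ be the set of distance matrices of $n$-tuples in $X$. For $s,t\in S_n$ let
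\[
\rho(s,t)=\inf\bigl\{\max_id(a_i,b_i):\bar a\text{ has matrix }s\text{ and }\bar b\text{ has matrix }t\bigr\}.
\]

\begin{lem}\label{lem:types}
$(S_n,\rho)$ is a complete metric space, and convergence in $\rho$ implies convergence of matrices. The matrices of tuples from any dense subset of $X$ are dense in $S_n$. The sets $S_n$ determine $X$ up to isometry.
\end{lem}
\begin{proof}
Corresponding entries of $s$ and $t$ differ by at most $2\rho(s,t)$. By ultrahomogeneity, the infimum is unchanged if $\bar a$ is fixed. This gives the triangle inequality. It also lets us lift a sequence with $\rho(s_k,s_{k+1})<2^{-k}$ to a Cauchy sequence of tuples, which gives completeness. Density is immediate. If two such spaces have the same sets $S_n$, then ultrahomogeneity extends any finite partial isometry between them by one point on either side. So they are isometric.
\end{proof}

Let $E$ be an analytic equivalence relation on a Polish space, and let $P$ be a forcing notion. A $P$-name $\tau$ for a point of the space is \emph{pinned} if $\tau^K\mathrel{E}\tau^{K'}$ whenever $K$ and $K'$ are mutually generic filters. We write $V$ for the ground model.

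\begin{lem}\label{lem:count}
Suppose $E\le\uh$. Then any family of pinned $P$-names which are forced to be pairwise inequivalent has at most $2^\cc$ members.
\end{lem}
\begin{proof}
Fix a reduction. The statement that it is a reduction with ultrahomogeneous values is $\Pi^1_2$. By Shoenfield's theorem it remains true in generic extensions. The statements $s\in S_n$ and $\rho(s,t)<\epsilon$ are analytic in $s$, $t$ and the code of the space, so they too are absolute.

Let $\tau$ be pinned, and let $X^K$ be the space assigned to $\tau^K$. Mutually generic filters give isometric spaces, and hence the same $(S_n,\rho)$ in any generic extension containing both. For $s,t\in V$ and rational $\epsilon$, the two statements above are therefore decided by the trivial condition. Otherwise we could take mutually generic filters through two conditions which disagree. Thus the set $D_n=S_n\cap V$ and the restriction of $\rho$ to it belong to $V$, and do not depend on $K$.

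We claim that $D_n$ is forced to be dense in $S_n$. Fix $n$ indices, and let $t^K$ be the matrix of the corresponding points of the dense sequence in $X^K$. By Lemma~\ref{lem:types} it is enough to approximate $t^K$. Call a condition $q$ \emph{$\epsilon$-small} if $\rho(t^K,t^{K'})\le\epsilon$ for all mutually generic $K,K'$ containing $q$. This can be expressed in $V$ by the forcing relation of $P\times P$.

Such conditions are dense. Given $p\in P$, take mutually generic $L$ and $K$ with $p\in K$. Some tuple from the dense sequence in $X^L$ has a matrix $s^L$ with $\rho(s^L,t^K)<\epsilon/2$. For this tuple of indices, the inequality is forced by some $(r,q)$ with $q\le p$. Given mutually generic $K,K'$ containing $q$, choose $L\ni r$ generic over $V[K\times K']$. The triangle inequality through $s^L$ shows that $q$ is $\epsilon$-small.

Now let $p$ and $\epsilon$ be given. In $V$, choose conditions $p\ge q_0\ge q_1\ge\cdots$ and rational matrices $r_k$ such that $q_k$ is $2^{-k}\epsilon$-small and forces the entries of $t^K-r_k$ to be smaller than $2^{-k}$ in absolute value. Let $K_0\ni q_0$ be generic. Forcing further with a finite-support product, we obtain filters $K_k\ni q_k$ such that $K_0,K_1,\ldots$ are pairwise mutually generic. For $k<l$ both $K_k$ and $K_l$ contain $q_k$, so
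\[
\rho(t^{K_k},t^{K_l})\le2^{-k}\epsilon .
\]
By completeness these matrices converge to some $t\in S_n$ with $\rho(t^{K_0},t)\le\epsilon$. But $t=\lim r_k$, so $t\in V$. Thus $q_0$ forces that $t^K$ is within $\epsilon$ of $D_n$, which proves the claim.

It follows that in $V[K]$ the set $S_n$ consists of the limits, as matrices, of the $\rho$-Cauchy sequences in $D_n$. So the sequence $(D_n,\rho)_n$ determines $X^K$ up to isometry, and inequivalent names give different sequences. In $V$ there are only $2^\cc$ such sequences.
\end{proof}

\begin{thm}\label{thm:char}
1. A closed subgroup $G$ of $S_\infty$ is CLI if and only if $E^+\le\uh$ for the orbit equivalence relation $E$ of every Borel action of $G$.\\
2. A Borel ideal $J$ is a P-ideal if and only if $E_J\le\uh$.
\end{thm}
\begin{proof}
1. One direction is Theorem~\ref{thm:jump}. Suppose that $G$ is not CLI, and write $G=\operatorname{Aut}(M)$ for a structure $M$ on $\N$ in a countable language. By (F2) and the L\"owenheim--Skolem theorem, the Scott sentence of $M$ has a model $N$ of size $\aleph_1$. Let $E$ be the orbit equivalence relation of $G$ acting on $\R^\N$ by permuting coordinates, and suppose that $E^+\le\uh$. The reduction persists when $\cc$ is collapsed to $\aleph_1$ by countable conditions. So we may assume $\cc=\aleph_1$.

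For each of the $2^\cc$ uncountable sets $C\subseteq\R$, fix a bijection $e_C\colon N\to C$. Let $P$ collapse $2^\cc$ to $\aleph_0$. In a $P$-extension $N$ is countable, so there is an isomorphism $\iota\colon M\to N$. The orbit of $e_C\circ\iota\in\R^\N$ does not depend on $\iota$, and it determines the range $C$. For each nonempty family $\mathcal A\in V$ of these sets, let $\tau_{\mathcal A}$ name an enumeration of the points $e_C\circ\iota$ with $C\in\mathcal A$. These names are pinned for $E^+$ and are forced to be pairwise inequivalent. There are $2^{2^\cc}$ of them, contrary to Lemma~\ref{lem:count}.

2. If $J$ is a P-ideal, apply (F5) and Theorem~\ref{thm:boolean}. The converse also follows from (F5), since isometry of Polish metric spaces reduces to an orbit equivalence relation \cite{GK}.
\end{proof}

\begin{thm}\label{thm:main}
1. There is a Borel family of ultrahomogeneous Polish metric spaces on which isometry is not Borel.\\
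2. The coset relations of $c_0$ and of $\ell_p$, $1\le p<\infty$, in $\R^\N$ reduce to $\uh$. Hence $\uh$ is not classifiable by countable structures.\\
3. The relation $=^{++}$ does not reduce to $\uh$. Hence neither does isomorphism of countable graphs, nor isometry of all Polish metric spaces.
\end{thm}
\begin{proof}
1. The group $\Z^\N$ is isomorphic to a closed subgroup of $S_\infty$, and it is CLI. Since $E$ reduces to $E^+$ by constant sequences, the statement follows from (F3) and Theorem~\ref{thm:jump}.

2. The map $x\mapsto(\lfloor2^nx_n\rfloor)_n$ reduces the coset relation of $c_0$ to the orbit equivalence relation of kind (II), so Theorem~\ref{thm:jump} applies. For $\ell_p$, let $J$ be the group of sets $a\subseteq\N\times\Z$ whose rows satisfy $(2^{-n}|a_n|)_n\in\ell_p$. The $\ell_p$ norm of this sequence makes $J$ Polishable. The map $x\mapsto\{(n,j):j\le2^nx_n\}$ reduces the coset relation of $\ell_p$ to $E_J$, so Theorem~\ref{thm:boolean} applies. Now use (F4).

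3. Let $P$ collapse $2^\cc$ to $\aleph_0$. For each nonempty family of nonempty sets of reals in $V$, take a name for a sequence of enumerations of its members. These $2^{2^\cc}$ names are pinned for $=^{++}$ and are forced to be pairwise inequivalent. So Lemma~\ref{lem:count} rules out a reduction. Finally, $=^{++}$ reduces to graph isomorphism, which reduces to isometry of Polish metric spaces.
\end{proof}

\section{Questions}

We do not know whether every orbit equivalence relation of a CLI Polish group reduces to $\uh$, even when the group is abelian. Our constructions map each orbit continuously and injectively into a Cantor set of distances. They therefore do not apply directly to actions with connected orbits.

Lemma~\ref{lem:types} suggests a candidate for an exact description of $\uh$. Consider pairs $(S,\rho)$, where $S\subseteq\R^\N$ and $\rho$ is a complete separable metric on $S$ which makes the inclusion continuous. Sequences of such pairs are complete invariants for $\uh$. Can every pair be encoded, uniformly, by an ultrahomogeneous Polish metric space?

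Finally, the spaces constructed here are totally disconnected. It would be interesting to know whether the connected ultrahomogeneous Polish metric spaces can be classified by countable structures.

\end{document}
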